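\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue!70!black,citecolor=blue!70!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}

\DeclareMathOperator{\tw}{tw}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Short Proof that Every Graph is Essential\\ to Large Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alecu, Bonnet, Bureo Villafana, and Trotignon proved that, for each $t\geq 1$, some hereditary weakly sparse class of unbounded treewidth drops to bounded treewidth as soon as any one graph $H$ of treewidth at most $t$ is forbidden as an induced subgraph. We give a short proof of this theorem, with the bound $3|V(H)|+2t+1$.

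We keep their layered wheel, up to a small change, and replace its analysis by two greedy procedures. Both rest on the description of treewidth by elimination orders. Trigraphs, tree representations, balanced separators, and the Dvo\v{r}\'ak--Norin theorem are no longer needed.
\end{abstract}

\section{Introduction}

By the Grid Minor theorem~\cite{RS86}, large treewidth is always certified by a subgraph of one specific kind, a subdivision of a large wall. The search for similar certificates among induced subgraphs produced a growing list of obstructions, including the \emph{layered wheels} of Sintiari and Trotignon~\cite{ST21} and of Chudnovsky and Trotignon~\cite{CT25}. Alecu, Bonnet, Bureo Villafana, and Trotignon~\cite{ABBT} then showed that any hereditary list of certificates has to contain all graphs. Their main result is the following.

\begin{theorem}[{\cite[Theorem 1.2]{ABBT}}]\label{thm:original}
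Let $t\geq 1$. Some hereditary weakly sparse class $\mathcal C_t$ has unbounded treewidth, while its $H$-free members have bounded treewidth whenever $\tw(H)\leq t$.
\end{theorem}

Since $t$ is arbitrary, each graph $H$ is \emph{essential}: in a suitable hereditary class, forbidding $H$ alone turns unbounded treewidth into bounded treewidth. This disproves several conjectures, for which we refer to~\cite{ABBT}.

We give a short proof of an explicit form of Theorem~\ref{thm:original}.

\begin{theorem}\label{thm:main}
Let $t\geq 1$. There is a hereditary class $\mathcal C_t$ of $(t+1)$-degenerate graphs, of unbounded treewidth, such that
\[
\tw(G)\leq 3|V(H)|+2t+1
\]
for every graph $H$ with $\tw(H)\leq t$ and every $H$-free graph $G\in\mathcal C_t$.
\end{theorem}

A $(t+1)$-degenerate graph has no $K_{t+2,t+2}$ subgraph, so $\mathcal C_t$ is weakly sparse and Theorem~\ref{thm:original} follows. The same proof gives the triangle-free version~\cite[Theorem 1.3]{ABBT}.

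\begin{theorem}\label{thm:triangle-free}
If only triangle-free graphs $H$ are considered in Theorem~\ref{thm:main}, then the class can be chosen triangle-free.
\end{theorem}

\subsection{Two greedy procedures}

A layered wheel is built on a rooted tree. Each layer of the tree forms a path, and the remaining edges join nodes to some of their ancestors. Let $X$ induce an $H$-free subgraph, and call an infinite downward path of the tree (a \emph{ray}) \emph{light} if it has at most $|V(H)|$ nodes in~$X$. As in~\cite{CT25,ABBT}, we first find a light ray from every node, and then cut the graph along light rays. The two steps are simplified as follows.

\medskip
\textbf{Finding light rays.}
Both proofs try to embed $H$ in $X$, and obtain a light ray when this fails. In~\cite{ABBT}, $H$ is first completed into a chordal trigraph and given a tree representation in which no two siblings attach in the same way to their ancestors. That tree is then reproduced in the wheel under a three-part invariant. We do not prescribe the shape of the copy. Each vertex of $H$ in turn goes to the \emph{first unused} node of $X$ on a suitable ray. This rule ensures that a new node is never an ancestor of a previous one, which is what keeps the copy induced.

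\medskip
\textbf{Using light rays.}
In~\cite{ABBT}, a counting argument locates two light rays that give a roughly balanced separator. Iterating improves the balance, and a theorem of Dvo\v{r}\'ak and Norin~\cite{DN19} then bounds the treewidth. We instead partition the whole tree greedily into light rays, and list $X$ one ray after another. This list is already an elimination order of small width.

\subsection{Related work}

\textbf{The original proof.}
The only earlier proof of Theorem~\ref{thm:original} that we know is the one in~\cite{ABBT}. Our graph is theirs, described without trigraphs, and with the extra nodes that they insert only in the triangle-free case. The idea of descending through children of one fixed type until $X$ is met comes from their Lemma~4.1. Cutting a layered wheel along two downward paths with few nodes in $X$ goes back to~\cite{CT25}. The best bound obtained in~\cite{ABBT} is also linear, roughly $94(2|V(H)|+3t)$. No result of~\cite{ABBT,CT25} is used below.

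\medskip
\textbf{Simpler wheels.}
Chudnovsky, Fischer, Hajebi, Spirkl, and Walczak~\cite{CFHSW} gave a simple layered-wheel-like construction, with a different purpose. Its graphs omit some trees as induced subgraphs, so it cannot provide $\mathcal C_t$ for any~$t$.

\medskip
\textbf{Orders from path partitions.}
Ordering a graph along a partition into paths is a known technique, used by van den Heuvel et al.~\cite{HOQRS} to bound generalized coloring numbers. Our Lemma~\ref{lem:order} applies it to rays. That lemma is also similar in spirit to the treewidth bound for planar graphs of small radius~\cite{RS84}.

\section{Preliminaries}

\subsection{Graphs and rooted trees}

All graphs are finite, except for the wheels and their trees. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$, and \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most~$d$. A class is \emph{hereditary} if it is closed under induced subgraphs, and \emph{weakly sparse} if, for some $s$, none of its members has a $K_{s,s}$ subgraph. For a vertex set $D$, we write $N(D)$ for the set of vertices outside $D$ with a neighbor in~$D$.

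In a rooted tree, the \emph{layer} $L_n$ is the set of nodes at distance $n$ from the root, and $L_m$ is \emph{above} $L_n$ when $m<n$. A \emph{strict} ancestor or descendant of a node is one other than the node itself. A \emph{ray} is an infinite path that starts at some node, its \emph{top}, and always moves to a child. We identify a ray with its set of nodes.

Our trees are \emph{ordered}: each layer is finite and ordered from left to right, and if $u$ is to the left of $u'$, then all children of $u$ are to the left of all children of~$u'$. The same then holds for their descendants in each lower layer.

\subsection{Treewidth and elimination orders}

Given a linear order on the vertices of a graph, let $S(v)$ be the set of vertices that come before $v$ and are joined to $v$ by a path whose internal vertices all come after~$v$. In particular, $S(v)$ contains the earlier neighbors of~$v$. The following classical fact is often taken as the definition of treewidth.

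\begin{fact}[see \cite{Arnborg} or {\cite[Section 2.2]{HOQRS}}]\label{fact:order}
A graph has treewidth at most $k$ if and only if its vertices can be ordered so that $|S(v)|\leq k$ for every vertex $v$.
\end{fact}

\begin{observation}\label{obs:nested}
If $u$ is the last vertex of $S(v)$, then $S(v)\subseteq S(u)\cup\{u\}$.
\end{observation}

\begin{proof}
Any other $w\in S(v)$ comes before $u$. The paths from $u$ to $v$ and from $v$ to $w$ combine into a walk from $u$ to $w$ whose internal vertices all come after~$u$.
\end{proof}

We also use that treewidth does not increase under taking minors, and that $\tw(K_{n+1})=n$.

\section{The layered wheel and its light rays}\label{sec:wheel}

Fix an integer $t\geq 1$.

\medskip
\textbf{Construction of $T$ and $W$.}
We build an ordered tree $T$ layer by layer. Each node $v$ receives a \emph{type} $(K,A)$, where $A\subseteq K$ are sets of at most $t$ strict ancestors of~$v$. The \emph{bag} of $v$ is $B(v):=K\cup\{v\}$, so $|B(v)|\leq t+1$. Informally, $A$ is the set of ancestors adjacent to $v$, and $K$ is the set of ancestors that remain available to its descendants.

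The root has type $(\emptyset,\emptyset)$. To build $L_{n+1}$, take the nodes $u\in L_n$ from left to right. For each pair $(K,A)$ with
\begin{equation}\label{eq:types}
A\subseteq K\subseteq B(u)\qquad\text{and}\qquad |K|\leq t,
\end{equation}
append two children of $u$ to $L_{n+1}$: a \emph{regular} child of type $(K,A)$, followed by a \emph{spacer} of type $(\emptyset,\emptyset)$.

The graph $W$ has vertex set $V(T)$ and two kinds of edges:
\begin{itemize}
\item \emph{layer edges}, which join consecutive nodes of a layer;
\item \emph{vertical edges}, which join each node of type $(K,A)$ to all nodes of~$A$.
\end{itemize}
Let $\mathcal C_t$ be the hereditary class of all finite induced subgraphs of~$W$.

\medskip
Regular nodes and spacers alternate along each layer, so no layer edge joins two regular nodes. If $(K,A)$ satisfies~\eqref{eq:types} at $u$, then it also does at the regular child of $u$ of type $(K,A)$. We can therefore start at $u$ and move forever to the regular child of type $(K,A)$. We call this the \emph{$(K,A)$-ray from~$u$}.

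\begin{observation}\label{obs:bag}
If $y$ is a strict descendant of $p\in L_m$, then every neighbor of $y$ in $L_0\cup\dots\cup L_m$ belongs to $B(p)$.
\end{observation}

\begin{proof}
Such a neighbor is in $B(y)$. When we move from a node to a child, the bag gains only that child. Hence all nodes of $B(y)\setminus B(p)$ lie below~$L_m$.
\end{proof}

\begin{observation}\label{obs:class}
The graphs of $\mathcal C_t$ are $(t+1)$-degenerate and have unbounded treewidth.
\end{observation}

\begin{proof}
In a finite subgraph of $W$, the rightmost node of the lowest layer that it meets has at most $t$ neighbors above it and one in its own layer. This gives the degeneracy.

For any node $u$, the $(\{u\},\{u\})$-ray from $u$ contains a neighbor of $u$ in every lower layer. The layers thus induce pairwise adjacent paths, and $W[L_0\cup\dots\cup L_n]$ has a $K_{n+1}$ minor.
\end{proof}

The first greedy procedure establishes what~\cite{ABBT} calls the bounded-branch property.

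\begin{lemma}\label{lem:light}
Let $H$ be an $h$-vertex graph with $\tw(H)\leq t$, and let $X\subseteq V(T)$ be such that $W[X]$ is $H$-free. Then every node $u$ is the top of a ray with at most $h$ nodes in~$X$.
\end{lemma}

\begin{proof}
Suppose that every ray with top $u$ has more than $h$ nodes in~$X$. By Fact~\ref{fact:order}, order $V(H)$ as $v_1,\dots,v_h$ so that $|S(v_i)|\leq t$ for all~$i$. Set $x_0:=u$. We successively choose distinct strict descendants $x_1,\dots,x_h\in X$ of $u$ such that:
\begin{enumerate}
\item[(a)] $x_i$ is regular, of type $(K_i,A_i)$, where
\[
K_i:=\{x_j : v_j\in S(v_i)\},\qquad A_i:=\{x_j : 1\leq j<i,\ v_jv_i\in E(H)\};
\]
\item[(b)] every node of $X$ on the path of $T$ from $u$ to $x_i$ is among $x_0,\dots,x_i$.
\end{enumerate}
Note that (b) also holds for $i=0$.

Assume that $x_0,\dots,x_{i-1}$ are chosen. We have $A_i\subseteq K_i$ and $|K_i|\leq t$. Let $j$ be the largest index with $x_j\in K_i$, or $j:=0$ if $K_i$ is empty. Then $K_i\subseteq B(x_j)$, by Observation~\ref{obs:nested} and~(a). Consider the ray that descends from $u$ to $x_j$ and continues as the $(K_i,A_i)$-ray from~$x_j$. It has more than $h\geq i$ nodes in $X$, so we can let $x_i$ be its first node in $X\setminus\{x_0,\dots,x_{i-1}\}$. This choice gives~(b). By (b) for $x_j$, the node $x_i$ lies strictly below $x_j$, which gives~(a).

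Now let $1\leq \ell<i$. By (b) for $x_\ell$, the node $x_i$ is not an ancestor of~$x_\ell$. As both nodes are regular, no layer edge joins them. So they are adjacent exactly when $x_\ell\in A_i$, that is, when $v_\ell v_i\in E(H)$. Hence $x_1,\dots,x_h$ induce a copy of $H$ in $W[X]$, a contradiction.
\end{proof}

The second greedy procedure turns these rays into an elimination order.

\begin{lemma}\label{lem:order}
Let $X\subseteq V(T)$ be finite, and suppose that every node is the top of a ray with at most $h$ nodes in~$X$. Then $\tw(W[X])\leq 3h+2t+1$.
\end{lemma}

\begin{proof}
Scan the nodes of $T$ layer by layer, starting at the root. Whenever the current node $v$ is on no ray selected so far, select a ray with top $v$ and at most $h$ nodes in~$X$. An earlier ray that contained a descendant of $v$ would contain $v$, so the selected rays $R_0,R_1,\dots$ partition $V(T)$. Order $X$ by listing $X\cap R_0$, then $X\cap R_1$, and so on.

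Fix $x\in X\cap R_i$. By Fact~\ref{fact:order}, it suffices to show that $|S(x)|\leq 3h+2t+1$ in $W[X]$. If $i=0$ then $S(x)\subseteq X\cap R_0$, so assume that $i\geq 1$. The top $v$ of $R_i$ then lies in a layer $L_n$ with $n\geq 1$. Call the rays $R_0,\dots,R_{i-1}$ and their nodes \emph{old}. Every old ray meets $L_n$, and every node above $L_n$ is old. In particular, every node of $L_{n-1}$ has an old child.

Let $P$ and $Q$ be the old rays that meet $L_n$ closest to $v$, on its left and on its right respectively. Let $D$ be the set of nodes in $L_n\cup L_{n+1}\cup\cdots$ that lie strictly between $P$ and $Q$ in their layer; see Figure~\ref{fig:strip}. (If $P$ or $Q$ does not exist, take it to be empty and let $D$ extend to the end of the layers on that side.) Since $T$ is ordered, $D$ is closed under taking descendants and contains no old node. Also $x\in D$, because $v\in D$.

\begin{figure}[ht]
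\centering
\begin{tikzpicture}[vertex/.style={fill,circle,inner sep=0.05cm}]
  \fill[black!10] (1.8,0.2) rectangle (6.2,-1.8);
  \draw[blue,thick] (0,1) -- (8,1);
  \draw[blue,thick] (0,0) -- (8,0);
  \node[vertex,label=above:$p$] (p) at (2,1) {};
  \node[vertex,label=above:$q$] (q) at (6,1) {};
  \foreach \i in {1,...,8}{\node[vertex] (c\i) at (\i-0.5,0) {};}
  \foreach \i in {1,...,4}{\draw[dotted] (p) -- (c\i);}
  \foreach \i in {5,...,8}{\draw[dotted] (q) -- (c\i);}
  \draw[very thick] (c2) -- (1.5,-1.8) node[below] {$P$};
  \draw[very thick] (c7) -- (6.5,-1.8) node[below] {$Q$};
  \draw[very thick,dashed] (c5) -- (4.5,-1.8) node[below] {$R_i$};
  \node at (4.75,-0.25) {$v$};
  \node at (3,-1) {$D$};
  \node at (-0.7,1) {$L_{n-1}$};
  \node at (-0.7,0) {$L_n$};
\end{tikzpicture}
\caption{The set $D$ (shaded). Its neighbors lie on $P$, on $Q$, or in the bags of $p$ and~$q$.}
\label{fig:strip}
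\end{figure}

The nodes of the interval $I:=L_n\cap(P\cup D\cup Q)$ have at most two parents in total. Indeed, among three parents, the middle one would have all its children in $D$, and so no old child. Call these parents $p$ and $q$, possibly with $p=q$. We claim that
\begin{equation}\label{eq:boundary}
N(D)\subseteq Z:=P\cup Q\cup B(p)\cup B(q).
\end{equation}
Let $y\in D$ be adjacent to $z\notin D$. If $yz$ is a layer edge, then $z\in P\cup Q$. Otherwise $z$ is an ancestor of $y$, as $D$ is closed under taking descendants. Since $T$ is ordered, the ancestors of $y$ in $L_n$ or below all lie in $P\cup D\cup Q$. So if $z$ is one of them, then $z\in P\cup Q$. It also follows that $y$ has an ancestor in $I$, and is thus a strict descendant of $p$ or~$q$. So if $z$ is above $L_n$, then $z\in B(p)\cup B(q)$ by Observation~\ref{obs:bag}. This proves~\eqref{eq:boundary}.

All nodes of $Z$ are old, so those in $X$ come before~$x$. By~\eqref{eq:boundary}, a path of $W[X]$ that starts at $x$ and whose internal vertices come after $x$ must end in $D\cup Z$. As $D$ has no old node, the vertices of $X\cap D$ that come before $x$ are all on~$R_i$. Therefore
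\[
|S(x)|\leq |X\cap (R_i\setminus\{x\})|+|X\cap Z|\leq (h-1)+2h+2(t+1)=3h+2t+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Observation~\ref{obs:class}, the hereditary class $\mathcal C_t$ consists of $(t+1)$-degenerate graphs and has unbounded treewidth. If $\tw(H)\leq t$ and $W[X]\in\mathcal C_t$ is $H$-free, then Lemmas~\ref{lem:light} and~\ref{lem:order}, with $h=|V(H)|$, give $\tw(W[X])\leq 3|V(H)|+2t+1$.
\end{proof}

For the triangle-free version, we need one more property of~$W$.

\begin{observation}\label{obs:triangle}
No triangle of $W$ contains a layer edge.
\end{observation}

\begin{proof}
Consider a common neighbor of the two ends of a layer edge. It is not in their layer, which induces a path. It is not below them, as it would descend from both. It is not above them, as one of the two ends is a spacer.
\end{proof}

A clique of size at least~3 therefore lies in $A\cup\{v\}$, where $v$ is its lowest node and $(K,A)$ is the type of~$v$. In particular, $\mathcal C_t$ has clique number at most $t+1$, as does the class in~\cite{ABBT}.

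\begin{proof}[Proof of Theorem~\ref{thm:triangle-free}]
As in~\cite{ABBT}, add to~\eqref{eq:types} the requirement that $A$ be an independent set in the part of $W$ already built. By Observation~\ref{obs:triangle}, the resulting graph is triangle-free. The $(K,A)$-rays now exist only for independent sets $A$, and we used them twice. In Observation~\ref{obs:class}, $A$ is a singleton. In Lemma~\ref{lem:light}, the nodes $x_1,\dots,x_{i-1}$ induce a copy of $H[\{v_1,\dots,v_{i-1}\}]$ when $x_i$ is to be chosen, so $A_i$ is independent if $H$ is triangle-free. The rest of the proof is unchanged.
\end{proof}

\section{Abstract layered wheels}

Lemma~\ref{lem:order} uses little about~$W$. It also gives the general theorem of~\cite[Theorem~1.6]{ABBT} on \emph{neat, upward-restricted} layered wheels. We state this with the hypotheses written out.

\begin{theorem}\label{thm:abstract}
Let $T$ be an ordered tree without leaves. Let $W$ be a graph on $V(T)$ in which every edge either joins consecutive nodes of a layer or is \emph{vertical}, meaning that it joins a node to a strict ancestor. Suppose that each node $p$ has a set $Y_p$ of at most $t$ ancestors such that every vertical edge leaving the subtree rooted at $p$ has an end in~$Y_p$. If $X\subseteq V(T)$ is finite and every node is the top of a ray with at most $h$ nodes in $X$, then $\tw(W[X])\leq 3h+2t+1$.
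\end{theorem}

\begin{proof}
Set $B(p):=Y_p\cup\{p\}$. This is a set of at most $t+1$ ancestors of $p$, and Observation~\ref{obs:bag} holds for it. The proof of Lemma~\ref{lem:order} uses nothing else about the bags, and applies word for word.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABBT}
B.~Alecu, \'E.~Bonnet, P.~Bureo Villafana, and N.~Trotignon.
Every graph is essential to large treewidth.
arXiv:2502.14775, 2025.

\bibitem{Arnborg}
S.~Arnborg.
Efficient algorithms for combinatorial problems on graphs with bounded decomposability---a survey.
\emph{BIT}, 25:2--23, 1985.

\bibitem{CFHSW}
M.~Chudnovsky, D.~Fischer, S.~Hajebi, S.~Spirkl, and B.~Walczak.
A simple layered-wheel-like construction.
arXiv:2507.06169, 2025.

\bibitem{CT25}
M.~Chudnovsky and N.~Trotignon.
On treewidth and maximum cliques.
\emph{Innovations in Graph Theory}, 2:223--243, 2025.

\bibitem{DN19}
Z.~Dvo\v{r}\'ak and S.~Norin.
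Treewidth of graphs with balanced separations.
\emph{Journal of Combinatorial Theory, Series B}, 137:137--144, 2019.

\bibitem{HOQRS}
J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich, and S.~Siebertz.
On the generalised colouring numbers of graphs that exclude a fixed minor.
\emph{European Journal of Combinatorics}, 66:129--144, 2017.

\bibitem{RS84}
N.~Robertson and P.~D. Seymour.
Graph minors. III. Planar tree-width.
\emph{Journal of Combinatorial Theory, Series B}, 36:49--64, 1984.

\bibitem{RS86}
N.~Robertson and P.~D. Seymour.
Graph minors. V. Excluding a planar graph.
\emph{Journal of Combinatorial Theory, Series B}, 41:92--114, 1986.

\bibitem{ST21}
N.~L.~D. Sintiari and N.~Trotignon.
(Theta, triangle)-free and (even hole, $K_4$)-free graphs---Part 1: Layered wheels.
\emph{Journal of Graph Theory}, 97:475--509, 2021.

\end{thebibliography}

\end{document}
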